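\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\sE{\mathscr{E}}
\def\sU{\mathscr{U}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fo{\mathfrak{o}}
\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sEnd{\mathcal{E}nd\,}
\def\st#1{\medskip\noindent{\bf #1}\ }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\noindent{\LARGE\bf Compatible associative multiplications\\[2mm] and orders on rational curves}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract}

\smallskip\noindent
Odesskii and Sokolov identified the linear deformations of semi-simple associative algebras over $\C$ with representations of $M$-structures and $PM$-structures. We describe all these deformations, and all these structures, as subalgebras complementary to explicit finite-dimensional spaces of matrix functions on rational curves. It follows that every linear deformation of $Mat_n$ is trivialized by a polynomial of degree two. The degree cannot be lowered: for $n=18$ and for all large $n$ some deformations have no Nijenhuis operator. We prove the conjecture of Odesskii and Sokolov on $PM$-structures of affine $A$, $D$, $E$-type. We also show that every compatible pair, semi-simple or not, embeds in a matrix one.

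\section*{Introduction}

Let $V$ be a finite-dimensional associative algebra over $\C$. A second multiplication $\circ$ on $V$ is {\it compatible} with the first if
\begin{equation}\label{pencil}
xy+\lambda\,x\circ y
\end{equation}
is associative for all $\lambda$. We then speak of a {\it pair}. Pairs give rise to compatible linear Poisson brackets and to integrable matrix equations \cite{OS1,OS2}. If $V$ is semi-simple, then
\begin{equation}\label{cob}
x\circ y=R(x)y+xR(y)-R(xy)
\end{equation}
for an operator $R$ that is unique up to an inner derivation. Conversely, (\ref{cob}) is compatible with the product of $V$ whenever $R$ is a {\it Nijenhuis operator}, that is, $R(x)R(y)=R(x\circ y)$ \cite[Theorem 1]{CGM}.

The main theorem of Odesskii and Sokolov \cite[Theorems 2.3, 3.3]{OS1} is a bijection between the compatible multiplications on $Mat_n$ and the non-degenerate $n$-dimensional representations of $M$-structures. For sums of matrix algebras the same holds with $PM$-structures. It leaves two problems: to find the structures and to find their representations. Each structure contains two algebras $\cA$ and $\cB$. The $M$-structures were determined when both algebras are semi-simple, where affine Dynkin diagrams appear \cite{OS1,OS2}, and when $\cA$ is commutative and semi-simple \cite{OS1}. The case of one semi-simple algebra was posed as a problem in \cite{OS1}, and the form of the multiplications for $PM$-structures of types $D$ and $E$ was conjectured there. For the analogous problem on Lie brackets see \cite{Pa}.

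Our main result describes both sides of the bijection with no assumption on $\cA$ or $\cB$. In the matrix case it reads as follows. For $0\le k<n$ let $P_k\subset Mat_n[z]$ be the $n^2$-dimensional algebra of matrices
\begin{equation}\label{Pk}
\begin{pmatrix}x_{11}&x_{12}+z\,x'_{12}\\0&x_{22}\end{pmatrix}
\end{equation}
with constant blocks, $x_{11}$ being of size $k\times k$. Let $I_k\subset P_k$ consist of the matrices in which the last columns of $x'_{12}$ and $x_{22}$ vanish. Then, up to an explicit equivalence by conjugation:
\begin{itemize}
\item the compatible multiplications on $Mat_n$ are the $\C[z]$-subalgebras $E$ such that $Mat_n[z]=E\oplus P_k$ for some $k$;
\item the $M$-structures with $\dim\cA=n$ are the unital $\C[z]$-subalgebras $U$ such that $Mat_n[z]=U\oplus I_k$ for some $k$. Here $U$ is the $M$-algebra and $z$ is its central element $K$.
\end{itemize}
For an arbitrary semi-simple algebra the $z$-line is replaced by a union of rational curves (Theorems 1.1 and 3.1). We also prove the following.
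\begin{enumerate}
\item The series trivializing a linear deformation of $Mat_n$ can be chosen to be a polynomial of degree at most two (Theorem 2.1). In all the examples of \cite[Appendix]{OS2} it has degree one. This is impossible in general, for $n=18$ and for every $n\ge4130$ (Theorem 2.2).
\item Every $M$-structure comes from a multiplication on $Mat_n$ with $n=\dim\cA$. Its representations are described completely away from at most $n$ eigenvalues of $K$ (Corollary 3.1).
\item The conjecture of \cite[Subsection 4.2, Remark 2]{OS1} is true for all diagrams, with no genericity assumption (Theorem 4.3).
\item Every pair of dimension $d$, with no assumption on either multiplication, is a subpair of a pair on $Mat_{d+1}$ (Theorem 1.2).
\end{enumerate}
Our description is by subalgebras and is not a list. A list cannot be expected: the classification of $M$-structures with simple $\cA$ already contains that of all finite-dimensional unital algebras (Theorem 4.2).

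Several ideas are borrowed. The link between compatible brackets and subalgebras of Laurent series complementary to the Taylor series is due to Golubchik and Sokolov \cite[Section 6]{GS}. Moving such a subalgebra into a standard maximal order is Stolin's method for rational $r$-matrices \cite{St}. Acyclic sheaves of algebras are used for the Yang--Baxter equation in \cite{BG,Ab}. Polishchuk \cite{Po} passes from filtered algebras to orders on curves in a way similar to Subsection 3.2, for a different class of algebras.

The paper is arranged as follows. Section {\bf 1} contains the normal form for semi-simple algebras and the embedding theorem. Section {\bf 2} treats the matrix case and Nijenhuis operators. In Section {\bf 3} we describe all $PM$-structures. In Section {\bf 4} we consider the cases where one or both of $\cA$, $\cB$ are semi-simple. The Conclusion lists what remains open.

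\section{Compatible multiplications and sheaves of algebras}

Put $z=1/\lambda$. A {\it sheaf of algebras} will mean a vector bundle on the projective line with coordinate $z$, equipped with an associative $\cO$-bilinear multiplication. No unit is assumed. Such a sheaf is given by its generic fibre $Q$, the algebra $E\subset Q$ of sections regular for $z\ne\infty$, and the stalk $\Lambda\subset Q$ at infinity. We have $H^0=E\cap\Lambda$ and $H^1=Q/(E+\Lambda)$. The sheaf is {\it acyclic} if both spaces vanish.

\st{Lemma 1.1.} Isomorphism classes of pairs correspond bijectively to isomorphism classes of acyclic sheaves of algebras. The first algebra of the pair is the fibre at infinity.

\st{Proof.} Given a pair, take $V[\lambda]$ with the product (\ref{pencil}) and $V[z]$ with the product $z\,xy+x\circ y$. Glue them by identifying the generator $x$ of the second with the element $zx$ of the first. The resulting bundle is $V\otimes\cO(-1)$. Conversely, every acyclic bundle has this form by the Birkhoff--Grothendieck theorem. Its automorphisms are constant, and a multiplication on it is a map $V\otimes V\to V\otimes H^0(\cO(1))$, that is, a pencil (\ref{pencil}).\qed

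\st{Definition.} A {\it frame} consists of
\begin{itemize}
\item a finite disjoint union $X$ of projective lines;
\item a rational function $z$ on $X$, non-constant on each component, whose poles $\infty_1,\dots,\infty_m$ are simple;
\item a vector bundle $W$ on $X$ that has the form $\cO(1)^k\oplus\cO^{n-k}$, $0\le k<n$, on each component. The numbers $k,n$ may depend on the component.
\end{itemize}
Given a frame, let $Q$ be the algebra of rational sections of $\sEnd W$. Let $\Gamma\subset Q$ consist of the sections regular outside the poles of $z$, and $\Lambda\subset Q$ of those regular at the poles. Put $P=\Gamma\cap\Lambda$ and let $W_\alpha$ be the fibre of $W$ at $\infty_\alpha$. Then $\Lambda/\lambda\Lambda=\oplus_\alpha\End W_\alpha$. Since $H^1(\sEnd W)=0$, we have $Q=\Gamma+\Lambda$.

\st{Lemma 1.2.} Let $\sE$ be a sheaf of algebras with $H^1(\sE)=0$ and semi-simple fibre at infinity. Then there are a frame and an embedding of algebras $\sE\subset z_*\sEnd W$ that is an isomorphism near infinity.

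\st{Proof.} Let $\Lambda_0$ be the stalk at infinity and let $e\in\Lambda_0$ lift the unit of the fibre. Left multiplication by $e$ is bijective on $\Lambda_0$. So $eu=e$ for some $u$, and this $u$ is a left unit. There is a right unit for the same reason, so $\Lambda_0$ is unital.

The trace form of the regular representation is non-degenerate on the fibre, so $\Lambda_0$ is self-dual for this form. Hence the generic fibre is semi-simple. Moreover $\Lambda_0$ is a maximal order, since any larger order lies in its dual.

By Tsen's theorem the generic fibre is $\oplus_jMat_{n_j}(\Bbbk_j)$, where the $\Bbbk_j$ are finite extensions of $\C(z)$. Let $X$ be the disjoint union of the smooth projective curves with these function fields. Choose a bundle $W_0$ on $X$ with generic fibre $\oplus_j\Bbbk_j^{n_j}$ and put $W=W_0+\sE W_0$. This is an $\sE$-stable bundle, so $\sE\subset z_*\sEnd W$. By maximality the two sheaves agree near infinity. A multiple pole of $z$ would give a non-zero central nilpotent in the fibre, so the poles are simple.

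The quotient of $z_*\sEnd W$ by $\sE$ is a torsion sheaf. Therefore $H^1(X,\sEnd W)=0$. As $\cO_X$ is a direct summand of $\sEnd W$, all components of $X$ have genus zero. On each of them $W=\oplus_i\cO(d_i)$, and the vanishing of $H^1$ gives $|d_i-d_j|\le1$. It remains to twist $W$ by a line bundle.\qed

\st{Theorem 1.1.} Fix a frame and a subalgebra $E\subset\Gamma$ such that
\begin{equation}\label{E}
zE\subset E,\qquad \Gamma=E\oplus P .
\end{equation}
For every $x\in V=\oplus_\alpha\End W_\alpha$ there is a unique $\sigma(x)\in E\cap z\Lambda$ such that $\lambda\sigma(x)$ takes the value $x$ at the poles. The formula
\begin{equation}\label{sigma}
\sigma(x)\sigma(y)=z\,\sigma(xy)+\sigma(x\circ y)
\end{equation}
defines a multiplication compatible with that of $V$. Every pair with semi-simple first algebra is obtained in this way. Two such pairs are isomorphic if and only if some isomorphism of $\C(z)$-algebras $Q\to\tilde Q$ takes $E$ to $\tilde E$ and $\Lambda$ to $\tilde\Lambda$.

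\st{Proof.} Since $Q=\Gamma+\Lambda$, the condition $\Gamma=E\oplus P$ is equivalent to $Q=E\oplus\Lambda$. Thus $E$ and $\Lambda$ form an acyclic sheaf of algebras with fibre $V$ at infinity, and $E\cap z\Lambda\cong z\Lambda/\Lambda\cong V$. The elements $\sigma(x)$ are the generators of $V[z]$ in Lemma 1.1, which gives (\ref{sigma}). Conversely, Lemma 1.2 applied to the sheaf of a pair gives a frame and a subalgebra satisfying (\ref{E}). The last assertion describes isomorphisms of sheaves.\qed

By the Skolem--Noether theorem, an isomorphism $Q\to\tilde Q$ is an isomorphism of curves preserving $z$, followed by conjugation with a rational matrix function. Note also that $E\supset f(z)\Gamma$, where $f$ is the characteristic polynomial of $z$ on $\Gamma/E$. So (\ref{E}) is a condition on subalgebras of a finite-dimensional algebra.

The next theorem shows that the matrix case contains all others.

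\st{Theorem 1.2.} For every pair on a space $V$ of dimension $d$ there are a Nijenhuis operator $R$ on $Mat_{d+1}$ and an injective map $V\to Mat_{d+1}$ that takes the first multiplication to the matrix product and the second to (\ref{cob}).

\st{Proof.} Put $V_+=\C1\oplus V$. Let $1$ be a unit for the first multiplication, and set $1\circ x=x\circ1=0$ for $x\in V_+$. Then (\ref{pencil}) is associative on $V_+$. Let $\ell(x)$ and $\ell'(x)$ be the operators of left multiplication by $x$ for the two products. Define $R$ on $\End V_+$ by $R(f)=\ell'(f1)$.

If $f1=x$ and $g1=y$, then the operator $R(f)g+fR(g)-R(fg)$ sends $1$ to $x\circ y$. Hence $R(f\circ g)=\ell'(x\circ y)=R(f)R(g)$, and $R$ is a Nijenhuis operator. The homomorphism $\ell$ is injective, and
$$\ell(x)\circ\ell(y)=\ell'(x)\ell(y)+\ell(x)\ell'(y)-\ell'(xy)=\ell(x\circ y).$$
The last equality is the coefficient of $\lambda$ in the associativity of (\ref{pencil}).\qed

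Together with \cite[Theorem 2.3]{OS1}, this shows that every pair is a subpair of one defined by a representation of an $M$-structure.

\section{Matrix case}

\subsection{Normal form of the second product}

\st{Theorem 2.1.} Every compatible multiplication on $Mat_n$ is given, up to isomorphism, by (\ref{sigma}) for a $\C[z]$-subalgebra $E\subset Mat_n[z]$ complementary to one of the algebras $P_k$. There are operators $R,R_2$ such that $S_\lambda=1+\lambda R+\lambda^2R_2$ satisfies
\begin{equation}\label{triv}
S_\lambda(x)S_\lambda(y)=S_\lambda(xy+\lambda\,x\circ y),
\end{equation}
and $R_2(x)R_2(y)=0$ for all $x,y$. The multiplication has a Nijenhuis operator if and only if $E$ can be chosen with $k=0$.

\st{Proof.} In Theorem 1.1 the function $z$ now has one pole, so $X$ is the $z$-line. Take $W=\cO(\infty)^k\oplus\cO^{n-k}$. Then $\Gamma=Mat_n[z]$ and $P=P_k$. The columns of the block matrix $g={\rm diag}(z,1)$ form a basis of $W$ at infinity. Put $S_\lambda(x)=\lambda g^{-1}\sigma(x)g$. Then $S_0=1$, and (\ref{sigma}) becomes (\ref{triv}).

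The blocks $11,12,21,22$ of $\sigma(x)\in\Gamma\cap z\Lambda$ have degrees at most $1,2,0,1$ in $z$. Hence the blocks of $S_\lambda(x)$ are polynomials in $\lambda$ with the same bounds on the degrees. In particular $R_2$ takes values in the block $12$.

If $k=0$, then $R_2=0$ and (\ref{triv}) says that $R$ is a Nijenhuis operator for $\circ$. Conversely, if $R$ is such an operator, the elements $\sigma(x)=zx+R(x)$ satisfy (\ref{sigma}). Their $\C[z]$-span is complementary to $P_0$.\qed

For example, $E=(z+a)Mat_n[z]$ gives the multiplication $x\circ y=xay$.

\subsection{Multiplications without a Nijenhuis operator}

\st{Theorem 2.2.} For $n=18$ and for every $n\ge4130$ there is a compatible multiplication on $Mat_n$ that is not of the form (\ref{cob}) for any Nijenhuis operator $R$.

\st{Proof.} Let $Y$ be an elliptic curve with an automorphism $g$ of order three fixing the origin $o$. It has three fixed points. Put $G=\langle g\rangle$, and let $\pi:Y\to Y/G$ be the quotient map onto the projective line. Choose $z$ so that $\infty$ is not a branch point. (Equivariant bundles on $Y$ are the bundles on a tubular weighted projective line of \cite{GL}. We do not need that theory.)

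For an equivariant bundle $F$, let ${\rm Lef}(F)$ be the trace of $g$ on $H^0(F)$ minus its trace on $H^1(F)$. Put $\chi^G(F)=\chi((\pi_*F)^G)$. The holomorphic Lefschetz formula \cite{AB} and averaging over $G$ give
\begin{equation}\label{lef}
{\rm Lef}(F)=\frac1{1-\omega}\sum_{gy=y}\tr(g|F_y),\qquad 3\chi^G(F)=\deg F+2\,{\rm Re}\,{\rm Lef}(F),
\end{equation}
where $\omega$ is a primitive cube root of unity independent of $F$.

{\it Step 1. Two bundles.} For coprime $r,d$ there is a unique stable bundle on $Y$ of rank $r$ and determinant $\cO(d\,o)$ \cite{At}. It is $g$-invariant and has only scalar endomorphisms, so it admits three $G$-linearizations. Let $F_1$ and $F_2$ be such bundles with $(r,d)=(9,4)$ and $(11,5)$.

The summand $\cO_Y$ of $\sEnd F_i$ carries all its cohomology. Hence $H^1(\sEnd F_i)^G=0$. Comparing (\ref{lef}) for $\sEnd F_i$ and for $\cO_Y$, we get
\begin{equation}\label{three}
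\sum_{gy=y}|\tr(g|F_{i,y})|^2=3 .
\end{equation}
If the eigenvalues of $g$ on a fibre of rank $r$ have multiplicities $m_0,m_1,m_2$, then the corresponding term is $\frac12\sum_{j<l}(m_j-m_l)^2\equiv r^2\pmod3$. So, up to order, $F_1$ has multiplicities $(3,3,3)$ at two fixed points and $(2,3,4)$ at the third. The bundle $F_2$ has multiplicities $(3,4,4)$ at all three.

The bundle $F_1^*\otimes F_2$ has degree one. By stability and Serre duality, the only non-zero cohomology groups of it and of its dual are $H^0(F_1^*\otimes F_2)$ and $H^1(F_2^*\otimes F_1)$, and both are lines. Each line is $G$-invariant for exactly one linearization of $F_2$. We choose a linearization for which neither is.

Let $\xi$ be an equivariant line bundle. By (\ref{lef}), (\ref{three}) and the Cauchy inequality, $|{\rm Lef}(F_i\otimes\xi)|\le\sqrt3$. Thus $3\chi^G(F_i\otimes\xi)$ differs from $\deg(F_i\otimes\xi)$ by less than $4$. These degrees are $4+9\deg\xi$ and $5+11\deg\xi$. Therefore
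\begin{equation}\label{sign}
\chi^G(F_1\otimes\xi)\ \mbox{ and }\ \chi^G(F_2\otimes\xi)\ \mbox{ are non-zero and have the same sign.}
\end{equation}

{\it Step 2. The multiplication.} For $a>0$ and $b\ge0$ put
$$F=F_1\otimes\C^a\oplus F_2\otimes\C^b,\qquad \sU=(\pi_*\sEnd F)^G,\qquad n=9a+11b .$$
By Step 1, $H^1(\sU)=0$ and $H^0(\sU)=Mat_a\oplus Mat_b$. Each eigenspace of $g$ in the fibre of $F$ at a fixed point is a simple torsion $\sU$-module. We choose a direct sum $T$ of $s<a+b$ such modules so that, as a module over $H^0(\sU)$, it is the regular module $(\C^a)^a\oplus(\C^b)^b$. There are two choices that we need.
\begin{itemize}
\item Take $a=2$, $b=0$, $s=1$ and the eigenspace of multiplicity $2$ in $F_1$. Then $n=18$.
\item Take a point where $F_1$ has multiplicities $(3,3,3)$. Take $i$ copies of an eigenspace of multiplicity $4$ in $F_2$ and $j$ copies of the one of multiplicity $3$. Put $a=3i+3j$, $b=4i+3j$, $s=i+j$. Then $n=71i+60j$, and every integer $n\ge70\cdot59=4130$ has this form.
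\end{itemize}
A generator of the $H^0(\sU)$-module $T$ defines a surjection $\sU\to T$ that is bijective on $H^0$. Its kernel $\sE$ is an acyclic left ideal with fibre $Mat_n$ at infinity. By Lemma 1.1 it defines a compatible multiplication on $Mat_n$.

{\it Step 3. Stable lattices.} Let $\mathcal V$ be the generic fibre of $(\pi_*F)^G$. By a lattice we mean a coherent subsheaf of rank $n$ in the constant sheaf $\mathcal V$. Locally $\sU$ is a full matrix algebra away from the branch points. At a branch point it is the standard hereditary order with three blocks, because all three eigenvalues occur. So at each point the $\sU$-stable lattices form a chain with simple successive quotients \cite[\S39]{Re}. Globally they are the sheaves $(\pi_*F(\Delta))^G$ with $\Delta$ an invariant divisor. By (\ref{sign}), each of them has $|\chi|\ge a+b$.

Suppose that our multiplication has a Nijenhuis operator. By Theorem 2.1, $\sE$ then embeds in $\sEnd(\cO^n)=\sEnd(\cO(-1)^n)$. By the Skolem--Noether theorem there is an $\sE$-stable lattice $W\cong\cO(-1)^n$, and $\chi(W)=0$.

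The lattice $W_1=\sE W\subset W$ is $\sU$-stable, since $\sE$ is a left ideal. Sections of $W/W_1$ are killed by $\sE$, so they form a subspace of $\Hom_{\sU}(T,\mathcal V/W_1)$. By the chain property, $\mathcal V/W_1$ has a simple socle at each point. Hence this space has dimension at most $s$. We obtain $|\chi(W_1)|\le s<a+b$, a contradiction.\qed

\section{Description of $PM$-structures}

\subsection{Definitions and a basis of the $PM$-algebra}

We recall the definitions of \cite[Subsection 3.2]{OS1}. A {\it weak $PM$-structure} of size $m$ is a finite-dimensional space $\cL$ with a non-degenerate symmetric scalar product and two isotropic subspaces $\cA,\cB$. These subspaces are algebras with a common unit $1$, and the following conditions hold.
\begin{enumerate}
\item $\cL$ is a $\cB$-$\cA$-bimodule, and the two actions extend the products of $\cB$ and $\cA$.
\item $\cS=\cA\cap\cB$ is a common subalgebra spanned by orthogonal idempotents $e_1,\dots,e_m$, and $\dim\cL/(\cA+\cB)=m$.
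\item $(bb',v)=(b,b'v)$ and $(v,aa')=(va,a')$ for $a,a'\in\cA$, $b,b'\in\cB$, $v\in\cL$. The space $\cL_{\alpha\beta}=e_\alpha\cL e_\beta$ is paired only with $\cL_{\beta\alpha}$.
\end{enumerate}
The algebra $U(\cL)$ is generated by $\cL$, with unit $1$ and relations $b\cdot v=bv$, $v\cdot a=va$.

There is a basis $e_\alpha,A_i,B^i,C_\alpha$ of $\cL$ with $A_i\in\cA$, $B^i\in\cB$, $C_\alpha\in\cL_{\alpha\alpha}$, in which each element lies in one $\cL_{\beta\gamma}$ and the only non-zero scalar products are $(A_i,B^i)=(e_\alpha,C_\alpha)=1$. Put $C=\sum_\alpha C_\alpha$. The element
$$K=\sum_iA_iB^i+C\in U(\cL)$$
does not depend on the choice of such a basis. One calls $\cL$ a {\it $PM$-structure} if $K$ is central, and an {\it $M$-structure} if also $m=1$.

Let $N$ be a representation of a $PM$-structure, that is, a finite-dimensional $U(\cL)$-module, and put $N_\alpha=e_\alpha N$. By \cite[Theorems 2.2, 3.2]{OS1}, formula (\ref{cob}) with
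\begin{equation}\label{R}
R(x)=\sum_iA_i\,x\,B^i+Cx
\end{equation}
defines a compatible multiplication on $\oplus_\alpha\End N_\alpha$. A representation of an $M$-structure is {\it non-degenerate} if it is faithful on $\cA$ and on $\cB$.

The following lemma is a variant of \cite[Theorem 3.4]{OS1}.

\st{Lemma 3.1.} For any weak $PM$-structure, the elements $aC_\alpha^kb$ form a basis of $U(\cL)$. Here $1\le\alpha\le m$, $k\ge0$, and $a$, $b$ run through bases of $\cA e_\alpha$, $e_\alpha\cB$. In particular, the multiplication map $\cA\otimes_{\cS}\cB\to U(\cL)$ is injective.

\st{Proof.} Regard the $A_i,B^i,C_\alpha$ as arrows of a quiver with vertices $e_\alpha$. The relations replace the words of types $AA$, $BB$, $BA$, $CA$, $BC$ by elements of $\cL$. The overlaps are $AAA$, $BAA$, $CAA$, $BBB$, $BBA$, $BBC$, $BCA$. They are all resolved by the bimodule axioms. By the diamond lemma \cite{Be}, the irreducible words form a basis.\qed

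\subsection{$PM$-algebras as subalgebras of matrix functions}

\st{Definition.} A {\it marked frame} is a frame with non-zero vectors $w_\alpha\in W_\alpha$ such that the map $P\to\oplus_\alpha W_\alpha$, $f\mapsto(f(\infty_\alpha)w_\alpha)_\alpha$, is surjective. We denote its kernel by $I$.

\medskip
Let $W'\supset W$ be the bundle obtained by allowing a simple pole in the direction $w_\alpha$ at each $\infty_\alpha$. Let $\fa$, $\Lambda'$, $\fl$ consist of the elements of $Q$ that, near the poles of $z$, map $W'$ to $W$, $W'$ to $W'$, and $W$ to $W'$, respectively. Take a local basis of $W$ at $\infty_\alpha$ whose first vector has the value $w_\alpha$, and separate the first row and column. With $\fo=\C[[\lambda]]$, the expansions at $\infty_\alpha$ have the shapes
$$
\fa:\begin{pmatrix}\lambda\fo&\fo\\ \lambda\fo&\fo\end{pmatrix},\quad
\Lambda:\begin{pmatrix}\fo&\fo\\ \fo&\fo\end{pmatrix},\quad
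\Lambda':\begin{pmatrix}\fo&z\fo\\ \lambda\fo&\fo\end{pmatrix},\quad
\fl:\begin{pmatrix}z\fo&z\fo\\ \fo&\fo\end{pmatrix}.
$$
We have
\begin{equation}\label{incl}
\Lambda\,\fa\,\Lambda'=\fa,\qquad \Lambda'\,\fl\,\Lambda=\fl,\qquad \fa\,\fl\subset\Lambda .
\end{equation}
Also $I=\Gamma\cap\fa$ and $Q=\Gamma+\fa$.

\st{Theorem 3.1.} Fix a marked frame and a subalgebra $U\subset\Gamma$ such that
\begin{equation}\label{U}
1,z\in U,\qquad \Gamma=U\oplus I .
\end{equation}
Put $\cA=U\cap\Lambda$, $\cB=U\cap\Lambda'$, $\cL=U\cap\fl$. Let $(u,v)$ be the sum over $\alpha$ of the coefficients of $z$ in the expansions of $\tr(uv)$ at $\infty_\alpha$. Then $\cL$ is a $PM$-structure with $U(\cL)=U$ and $K=z$.

Every $PM$-structure is obtained in this way. Two of them are isomorphic if and only if some isomorphism of $\C(z)$-algebras $Q\to\tilde Q$ takes $U$ to $\tilde U$ and $\fa$ to $\tilde\fa$.

\st{Proof.} {\it Step 1. From $U$ to $\cL$.} The condition $\Gamma=U\oplus I$ means that $Q=U\oplus\fa$. So $U$, $\cA$, $\cB$, $\cL$ map isomorphically onto $Q/\fa$, $\Lambda/\fa$, $\Lambda'/\fa$, $\fl/\fa$. These quotients do not change if we complete at the poles. We do so, and write $E^\alpha_{jl}$ for the matrix units at $\infty_\alpha$. All congruences in Steps 1 and 2 are modulo $\fa$.

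By (\ref{incl}), $\cL$ is a $\cB$-$\cA$-bimodule. Since $\fa$ is an ideal of $\Lambda\cap\Lambda'$, the algebra $\cS$ is spanned by orthogonal idempotents $e_\alpha\equiv E^\alpha_{11}$. We choose the local bases of $W$ so that all $e_\beta$ are diagonal. For $i=(\alpha,j)$ with $2\le j\le\dim W_\alpha$, define elements of $\cL$ by
$$A_i\equiv E^\alpha_{j1},\qquad B^i\equiv zE^\alpha_{1j},\qquad C_\alpha\equiv zE^\alpha_{11}.$$
Together with the $e_\alpha$ they form a basis of $\cL$. Each of them lies in one $\cL_{\beta\gamma}$, because $U\to Q/\fa$ is an isomorphism of $\cS$-bimodules.

By (\ref{incl}), $\fa$ is orthogonal to $\fl$. So scalar products can be computed on these representatives, and the only non-zero ones are $(A_i,B^i)=(e_\alpha,C_\alpha)=1$. Invariance follows from the cyclicity of the trace. Thus $\cL$ is a weak $PM$-structure. Using (\ref{incl}) again, we get
\begin{equation}\label{cas}
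\sum_{i=(\alpha,j)}A_iB^i+C_\alpha\equiv z\sum_{j\ge1}E^\alpha_{jj}\qquad\mbox{for each }\alpha .
\end{equation}
Summing over $\alpha$ shows that the image of $K$ in $U$ is congruent to $z$. It is therefore equal to $z$.

{\it Step 2. $U(\cL)=U$.} Let $a\in\cA e_\alpha$ and $b\in e_\alpha\cB$ run through the basis elements just defined. As $\lambda C_\alpha\equiv E^\alpha_{11}$, the elements $\lambda^kaC_\alpha^kb$ are congruent to $E^\alpha_{j1}$ and $zE^\alpha_{jl}$ with $j\ge1$, $l\ge2$. The latter form a basis of $z\fa/\fa$. So for fixed $k$ the elements $aC_\alpha^kb$ give a basis of $z^{k+1}\fa/z^k\fa$, and all together they give a basis of $Q/\fa$. By Lemma 3.1, $U(\cL)\to U$ is an isomorphism. In particular $K$ is central.

The case $k=0$ and Nakayama's lemma show that $z\fa$ is spanned by $\cA\cB$ over the local ring of $z=\infty$. Hence $\cL$ determines $U$, $Q=U\otimes_{\C[z]}\C(z)$ and $\fa$. Conversely, $\fa$ determines its left and right orders $\Lambda,\Lambda'$, and $\fl=\{u:\fa u\subset\Lambda\}$. This proves the criterion for isomorphism.

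{\it Step 3. The sheaf of a $PM$-structure.} Now let $\cL$ be any $PM$-structure. Filter $U=U(\cL)$ by $U_k=\cA\cL^k$. This is an algebra filtration, since $\cL\cA=\cL\ni1$. The rules in Lemma 3.1 shorten words. So for $k\ge1$ the elements $aC^{k-1}B^i$ and $aC^k$, with matching idempotents, give a basis of $U_k/U_{k-1}$. In particular $U_1/U_0=\cA\otimes_{\cS}(\cL/\cA)$.

For $k\ge1$ and $u\in\cL^k$ we have $Ku-Cu\in U_k$, because $\cB\cL=\cL$. As $K$ is central, multiplication by $K$ is a bijection $U_k/U_{k-1}\to U_{k+1}/U_k$ for $k\ge1$.

Put $\tau(v)=\sum_\alpha(v,e_\alpha)e_\alpha$, so that $v-\tau(v)C\in\cA+\cB$ for $v\in\cL$. Since $\cA^\perp=\cA$, the formula $\theta(av)(a')=a\,\tau(va')$ defines a linear isomorphism
$$\theta:U_1/U_0\to\End_{\cS}(\cA)=\oplus_\alpha\End(\cA e_\alpha).$$
Here $\cA$ is viewed as a right $\cS$-module. By duality of the bases, $\theta(aK)$ is left multiplication by $a$. In particular $K:U_0\to U_1/U_0$ is injective. Moreover, for $v,v'\in\cL$,
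\begin{equation}\label{symb}
(av)(a'v')=a\,(va')\,v'\in K\,a\,\tau(va')\,v'+U_1 .
\end{equation}

It follows that $U$ is free over $\C[K]$. A basis consists of a basis of $\cA$ and lifts of a basis of $U_1/(U_0+KU_0)$. Put $z=K$, and let $\Lambda$ be the span of $K^{-1}U_1$ over the local ring of $z=\infty$. It is an algebra, because $U_1U_1\subset U_1+KU_1$. So $U$ and $\Lambda$ form a sheaf of algebras $\sU$. As a bundle it is the sum of $\cA\otimes\cO$ and copies of $\cO(-1)$. Thus $H^1(\sU)=0$, $U\cap\Lambda=\cA$ and $U\cap z\Lambda=U_1$. By (\ref{symb}), the map $K^{-1}u\mapsto\theta(u)$ identifies the fibre at infinity with the algebra $\oplus_\alpha\End(\cA e_\alpha)$.

{\it Step 4. Recovering $\cL$.} Lemma 1.2 gives a frame with $W_\alpha\cong\cA e_\alpha$. Put $w_\alpha=e_\alpha$. The map $\cA\to\Lambda/\fa=\oplus_\alpha\cA e_\alpha$ is bijective and $Q=U+\Lambda$. Hence the frame is marked and $Q=U\oplus\fa$, which is (\ref{U}).

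We compare $\cL$ with the structure of Step 1. The space $U\cap\fl$ consists of the $u\in U_1$ for which $\theta(u)$ takes values in $\cS$, so it equals $\cL$. Then $\fl=\cL\Lambda$, so $\cB\fl\subset\fl$ and $\cB\subset U\cap\Lambda'$. Both spaces have dimension $\dim\cA$, so they are equal.

For $v\in\cL$ the trace of $\theta(v)$ is $(v,1)$. So the old and new scalar products agree on $\cL\times\{1\}$, and by invariance on $\cL\times(\cA+\cB)$. They can now differ only in the values $(C_\alpha,C_\alpha)$. If the new values are $2c_\alpha$, then the new element $K$ is $K-\sum c_\alpha e_\alpha$. By Step 1 it equals $z=K$, so all $c_\alpha$ vanish.\qed

\subsection{$M$-structures and their representations}

For $m=1$ we have $\Gamma=Mat_n[z]$ and $P=P_k$, where $n=\dim\cA$. The admissible vectors $w_1$ are those with non-zero second block. They form one orbit of the units of $P_k$, so we may assume $I=I_k$. This is the statement given in the Introduction.

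\st{Corollary 3.1.} Let $\cL$ be an $M$-structure with $\dim\cA=n$.
\begin{enumerate}
\item $U(\cL)$ is a subalgebra of codimension $n(n-1)$ in $Mat_n[K]$.
\item There is a set $\Sigma\subset\C$ of at most $n$ points with the following property. The representations in which $K$ has no eigenvalue in $\Sigma$ are exactly the maps $u(K)\mapsto u(Z)\in Mat_n\otimes Mat_d$, where $Z\in Mat_d$ has no eigenvalue in $\Sigma$. They are classified by the conjugacy class of $Z$.
\item For all but finitely many $c\in\C$, the $n$-dimensional representation $u\mapsto u(c)$ is non-degenerate.
\end{enumerate}

\st{Proof.} The first statement holds because $\dim I_k=n^2-n$.

Let $\Sigma$ be the support of the $\C[z]$-module $\Gamma/U$. For $c\in\Sigma$ the image of $U$ under evaluation at $c$ is a proper subalgebra of $Mat_n$, by Nakayama's lemma. By Burnside's theorem it preserves a proper non-zero subspace, so its codimension is at least $n-1$. Thus $|\Sigma|\le n$. If a polynomial $f$ has no root in $\Sigma$, then $U/fU=Mat_n(\C[z]/f)$. This gives the second statement.

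Finally, $\cA$ acts faithfully on the fibre of $W$ at infinity, and $\cB$ on that of $W'$. Faithfulness is an open condition, and $W=W'$ over the affine line.\qed

\section{Case of semi-simple algebras $\cA$ and $\cB$}

\subsection{One semi-simple algebra}

When $\cA$ is semi-simple, Theorem 3.1 can be stated with smaller matrices and with no marked vector.

\st{Theorem 4.1.} The $M$-structures with $\cA\cong\oplus_{i=1}^rMat_{n_i}$ correspond bijectively, up to isomorphism, to the unital sheaves of algebras $\sU^\flat$ with the following properties: $H^1(\sU^\flat)=0$, $H^0(\sU^\flat)\cong\C^r$, and the fibre at infinity is $Mat_n$, $n=\sum n_i$, with the primitive idempotents of $H^0(\sU^\flat)$ having ranks $n_i$. All such sheaves come from unital $\C[z]$-subalgebras $U^\flat\subset Mat_n[z]$ with
$$U^\flat+P_k=Mat_n[z],\qquad U^\flat\cap P_k\cong\C^r .$$

\st{Proof.} By Theorem 3.1 and Lemma 1.2, an $M$-structure is the same as a unital sheaf $\sU$ with $H^1(\sU)=0$ and fibre $\End W_1$ at infinity, together with a line spanned by a free generator $w_1$ of $W_1$ over $\cA=H^0(\sU)$. Two free generators differ by a unit of $\cA$, and conjugation by this unit is an automorphism of $\sU$. So we may forget the line and require only that $W_1$ be the regular $\cA$-module.

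Choose a primitive idempotent $\varepsilon_i$ in each simple factor of $\cA$. Put $\varepsilon=\sum\varepsilon_i$ and $\sU^\flat=\varepsilon\sU\varepsilon$. Different choices are conjugate. The sheaf $\sU$ is recovered from $\sU^\flat$ as the algebra of block matrices with blocks $Mat_{n_i\times n_j}\otimes\varepsilon_i\sU^\flat\varepsilon_j$. The module $W_1$ is regular exactly when each $\varepsilon_i$ has rank $n_i$ on it. The last assertion follows from Lemma 1.2.\qed

\st{Theorem 4.2.} To every finite-dimensional unital algebra $D_0$ one can assign an $M$-structure with $\cA=Mat_n$, $n=4\dim D_0$, so that non-isomorphic algebras give non-isomorphic $M$-structures.

\st{Proof.} Put $D=Mat_2(D_0)$ and embed $D$ in $\End D=Mat_n$ by left multiplications. Define
$$U^\flat=\{f\in Mat_n[z]:\ f(0)\in D,\ \ f(1)1_D\in\C1_D\}.$$
Its codimension is $(n^2-n)+(n-1)=n^2-1$, and the only constant matrices in it are scalars. Hence $U^\flat+P_0=Mat_n[z]$, and Theorem 4.1 gives an $M$-structure with $\cA=Mat_n$.

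We recover $D$ from $\sU^\flat$. Put $W=D\otimes\cO$. After twisting by a divisor, a $\sU^\flat$-stable lattice lies in $W$ and in no $W(-c)$. It then equals $W$ outside $c=0,1$, and contains $W(-c)$ near these two points. So it is given by non-zero submodules of the two fibres. At $0$ this is a left ideal of $D$, whose codimension is even and less than $n$. At $1$ the codimension is $0$ or $n-1$. The sum of the codimensions is divisible by $n$ only if both vanish.

Thus $W$ is, up to twist, the only stable lattice of degree divisible by $n$. The image of $\sU^\flat$ in the endomorphisms of its fibre at $0$ is $D$. By the Krull--Schmidt theorem, $D$ determines $D_0$.\qed

\subsection{Two semi-simple algebras}

We recall the construction of \cite[Theorem 1.1]{OS1}. Let $\mu_u=\mu_0+u\mu'$ be a pencil of associative multiplications on $V_1$, and let $\Pi_m$ be the space of polynomials of degree less than $m$. For $x\in V_1$ put $x(u)=\sum_{j<m}u^j\,x\otimes t^j\in V_1\otimes\Pi_m$. For every polynomial $q$ of degree at most $m$, the formula
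\begin{equation}\label{mq}
x(u)\cdot_q y(v)=\frac{q(u)\,\mu_v(x,y)(v)-q(v)\,\mu_u(x,y)(u)}{u-v}
\end{equation}
defines an associative multiplication on $V_1\otimes\Pi_m$.

If $\cA$ and $\cB$ are semi-simple and $\cL$ is indecomposable, the multiplicities of the simple bimodules in $\cL$ define an affine Dynkin diagram \cite[Subsection 4.1]{OS1}. Odesskii and Sokolov observed that in type $\tilde A_{2k-1}$ the multiplications come from the case $m=1$ by means of (\ref{mq}). They conjectured the same for the other diagrams.

\st{Theorem 4.3.} Let $\cL$ be an indecomposable $PM$-structure of size $m$ with semi-simple $\cA$ and $\cB$.
\begin{enumerate}
\item The centre of $U(\cL)$ is $\C[t,1/q(t)]$, where $q$ has degree $m$ and simple roots. We have $K=r(t)/q(t)$ with $\deg r\le m$.
\item $\cL_{11}$ is an $M$-structure with semi-simple algebras and the same Dynkin diagram.
\item Let $N$ be any representation of $\cL$. The representation $N_1$ of $\cL_{11}$ defines a pair on $V_1=\End N_1$. For a suitable parametrization $\mu_u$ of its pencil, the pair on $\oplus_\alpha\End N_\alpha$ is isomorphic to the pair $(\cdot_q,\cdot_r)$ on $V_1\otimes\Pi_m$.
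\end{enumerate}

\st{Proof.} Realize $U=U(\cL)$ as in Theorem 3.1.

{\it Step 1. $U$ is hereditary.} We use the lifting criterion, as in \cite{CQ}. Let $H\to U$ be a surjection of unital algebras with square-zero kernel. The semi-simple subalgebras $\cA$ and $\cB$ lift to $H$, and this makes $H$ a $\cB$-$\cA$-bimodule. The bimodule $\cL$ is projective, so its inclusion in $U$ lifts to a bimodule map $j:\cL\to H$. The element $j(1)$ is invertible. The map $j'(v)=j(v)j(1)^{-1}$ satisfies
$$j'(1)=1,\qquad j'(bv)=j'(b)j'(v),\qquad j'(va)=j'(v)j'(a).$$
It therefore extends to a splitting $U\to H$. Thus the second Hochschild cohomology of $U$ vanishes for all coefficients. Hence ${\rm Ext}^2_U=0$, and all right ideals of $U$ are projective.

{\it Step 2. The centre.} Let $Z$ be the centre of $\Gamma$ and put $\bar U=UZ$. Some non-zero polynomial in $z$ multiplies $\bar U$ into $U$, so $\bar U$ is a finitely generated projective right $U$-module. The homomorphisms $\bar U\to U$ are the left multiplications by elements of $\mathfrak c=\{c\in Q:c\bar U\subset U\}$. The dual basis lemma gives $1\in\bar U\mathfrak c$. But $\bar U\mathfrak c=U\mathfrak cZ\subset\mathfrak c$. So $1\in\mathfrak c$, which means $Z\subset U$.

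An idempotent of $Z$ lies in $U\cap\Lambda\cap\Lambda'=\cS$ and splits $\cL$ into a direct sum. Hence $X$ is connected. Choose a coordinate $t$ on $X$ in which the poles are finite points $u_\alpha$, and put $q=\prod_\alpha(t-u_\alpha)$. This proves the first statement. Write
$$z=t_0+\sum_\alpha\zeta_\alpha,\qquad \zeta_\alpha=\frac{t_\alpha}{t-u_\alpha},\qquad \kappa_\alpha=(z-\zeta_\alpha)\big|_{t=u_\alpha},$$
where $t_0$ and $t_\alpha\ne0$ are constants.

{\it Step 3. The corners.} The element $\zeta_\alpha+\kappa_\alpha e_\alpha-\sum_{\beta\ne\alpha}\zeta_\alpha(u_\beta)e_\beta$ lies in $U$ and is congruent modulo $\fa$ to the right side of (\ref{cas}). So it equals the left side. Multiplying by $e_\alpha$ and by $e_\beta$, $\beta\ne\alpha$, we obtain
\begin{equation}\label{corner}
\sum_{A_i\in\cL_{\alpha\alpha}}A_iB^i+C_\alpha=(\zeta_\alpha+\kappa_\alpha)e_\alpha,\qquad
\sum_{A_i\in\cL_{\beta\alpha}}A_iB^i=\frac{t_\alpha}{u_\alpha-u_\beta}\,\frac{t-u_\beta}{t-u_\alpha}\,e_\beta .
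\end{equation}
The space $\cL_{\alpha\alpha}$ is a weak $M$-structure with semi-simple algebras, and $U(\cL_{\alpha\alpha})$ embeds in $e_\alpha Ue_\alpha$ by Lemma 3.1. By the first formula it is an $M$-structure.

The algebra $\cA$ acts on the bundle $W$ over the connected curve $X$. So its modules $W_\alpha\cong\cA e_\alpha$ are all isomorphic, and $e_1$ has a non-zero component in every simple factor of $\cA$. The same holds for $\cB$, which acts on the dual of $W'$ with fibres $e_\alpha\cB$. Therefore $\cL_{11}$ has the same multiplicities as $\cL$. This proves the second statement.

{\it Step 4. Identification of the summands.} Put $V_\alpha=\End N_\alpha$. Let $R_{\beta\alpha}:V_\alpha\to V_\beta$ be the components of (\ref{R}), and let $\circ_\alpha$ be the multiplication (\ref{cob}) defined by $R_{\alpha\alpha}$. It is the one given by the representation $N_\alpha$ of $\cL_{\alpha\alpha}$. Define
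$$R_{\beta\alpha}=\frac{t_\alpha}{u_\alpha-u_\beta}\,T_{\beta\alpha}\quad(\beta\ne\alpha),\qquad T_{\alpha\alpha}=1 .$$
A tensor $\sum a\otimes b\in e_\beta\cA e_\alpha\otimes e_\alpha\cB e_\beta$ acts by $x\mapsto\sum axb$. By Lemma 3.1 it is determined by its {\it value} $\sum ab\in U$. By (\ref{corner}), $T_{\beta\alpha}$ is given by a tensor with value $\frac{t-u_\beta}{t-u_\alpha}e_\beta$. These functions of $t$ are central, so comparison of values gives
\begin{equation}\label{TT}
T_{\gamma\beta}T_{\beta\alpha}=T_{\gamma\alpha}.
\end{equation}
In particular all $T_{\beta\alpha}$ are invertible.

Let $\beta\ne\alpha$. Let $i,j$ number the basis elements $A_i\in\cL_{\beta\alpha}$, and let $l$ number the elements $A_l\in\cL_{\alpha\alpha}$. By invariance of the scalar product,
$$B^iA_j=\sum_l(B^lB^i,A_j)\,A_l+\sum_l(B^i,A_jA_l)\,B^l+\delta^i_jC_\alpha+(B^iA_j,C_\alpha)\,e_\alpha .$$
Substitute this in $R_{\beta\alpha}(x)R_{\beta\alpha}(y)=\sum A_ixB^iA_jyB^j$. The first three terms give $R_{\beta\alpha}$ applied to $\sum_lxA_lyB^l$, to $\sum_lA_lxB^ly$ and to $xC_\alpha y$. Hence
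$$R_{\beta\alpha}(x)R_{\beta\alpha}(y)=R_{\beta\alpha}(x\circ_\alpha y)+\Theta(xy)$$
for a tensor $\Theta\in e_\beta\cA e_\alpha\otimes e_\alpha\cB e_\beta$ independent of $N$. The same computation is valid in $U$ for $x=y=e_\alpha$. By (\ref{corner}), it shows that $\Theta$ has the value of $-(\zeta_\alpha(u_\beta)+\kappa_\alpha)R_{\beta\alpha}$. So these two tensors are equal. If we put
$$\mu^\alpha_u(x,y)=xy+\frac{u_\alpha-u}{t_\alpha}\,(x\circ_\alpha y-\kappa_\alpha xy),$$
the identity becomes $T_{\beta\alpha}(x)T_{\beta\alpha}(y)=T_{\beta\alpha}(\mu^\alpha_{u_\beta}(x,y))$.

Thus $T_{\beta\alpha}$ takes $\mu^\alpha_u$ to $\mu^\beta_u$ for $u=u_\beta$. Applying this to the inverse $T_{\alpha\beta}$, we get the same for $u=u_\alpha$. Both pencils are affine in $u$, so it holds for all $u$.

{\it Step 5. Comparison with (\ref{mq}).} Put $\mu_u=\mu^1_u$, and write $x_\alpha=T_{\alpha1}(x)$ for $x\in V_1$. Let $h=\mu_{u_\alpha}(x,y)$. By (\ref{cob}), (\ref{TT}) and Step 4, the pair on $\oplus V_\alpha$ is given by
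\begin{equation}\label{table}
\begin{gathered}
x_\alpha y_\beta=\delta_{\alpha\beta}\,h_\alpha,\qquad
x_\alpha\circ y_\beta=\frac{t_\alpha\,\mu_{u_\beta}(x,y)_\beta-t_\beta\,h_\alpha}{u_\alpha-u_\beta}\quad(\alpha\ne\beta),\\
x_\alpha\circ y_\alpha=\kappa_\alpha h_\alpha-t_\alpha\,\mu'(x,y)_\alpha-\sum_{\beta\ne\alpha}\frac{t_\alpha}{u_\alpha-u_\beta}\,h_\beta .
\end{gathered}
\end{equation}
In $V_1\otimes\Pi_m$ put $x_\alpha=x(u_\alpha)/q'(u_\alpha)$. Then $x(u)=\sum_\beta q_\beta(u)x_\beta$, where $q_\beta(u)=q(u)/(u-u_\beta)$. Since $r=zq$, we have
$$r(u_\alpha)=t_\alpha q'(u_\alpha),\qquad r'(u_\alpha)=t_\alpha q_\alpha'(u_\alpha)+\kappa_\alpha q'(u_\alpha).$$
For $u=u_\alpha$ and $v=u_\beta$ with $\alpha\ne\beta$, formula (\ref{mq}) for $q$ and for $r$ gives the off-diagonal products in (\ref{table}). On the diagonal it reads
$$x(u)\cdot_ry(u)=r'(u)\,\mu_u(x,y)(u)-r(u)\frac d{du}\big[\mu_u(x,y)(u)\big],$$
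and likewise for $q$. Put $u=u_\alpha$, and use $q_\beta'(u_\alpha)=q'(u_\alpha)/(u_\alpha-u_\beta)$ for $\beta\ne\alpha$. The terms with $q'_\alpha(u_\alpha)$ cancel, and division by $q'(u_\alpha)^2$ gives the diagonal products in (\ref{table}).\qed

\st{Remark.} Let $m\ge2$, and replace $r$ by any other polynomial of degree at most $m$ prime to $q$. Theorem 3.1 then gives a $PM$-structure with the same $U,\cA,\cB,\cL$ and another scalar product. The operators $T_{\beta\alpha}$ do not change, and so neither does $\mu_u$. Hence the multiplications obtained by varying $t_0,\dots,t_m$ span exactly the family (\ref{mq}), as in type $\tilde A$.

\section*{Conclusion}

We have described the linear deformations of semi-simple algebras, and the $PM$-structures, as orders on unions of projective lines complementary to standard finite-dimensional spaces. In this language the degree of the trivializing polynomial is controlled by the splitting type of a bundle. The conjecture of Odesskii and Sokolov comes from the fact that a hereditary order has a smooth centre.

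Three questions remain open. We do not know the least $n$ for which $Mat_n$ has a compatible multiplication without a Nijenhuis operator; we have shown only that it is at most $18$. Corollary 3.1 does not describe the representations at the exceptional eigenvalues of $K$, although the multiplications they define are covered by Theorem 2.1. Finally, for pencils with no semi-simple member, Theorem 1.2 gives an embedding and not a normal form.

\end{document}
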